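# An Explicit Rate for Bayesian Learning on Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents on an undirected network each receive one private signal, and then repeatedly guess a binary state after seeing their neighbors' past guesses. Mossel, Sly, and Tamuz (2014) proved that large networks learn the state, provided that private beliefs have no atoms. Their argument relies on compactness, and it does not say how many agents or periods are enough. We give explicit bounds on both. The bounds hold on every connected network, allow signal distributions to differ across agents, and tolerate sufficiently small atoms. When log-likelihood ratios have bounded densities, the resulting rate is of iterated inverse-Ackermann type. This is extremely slow, and we do not claim that it is tight.

*Keywords*: Social learning; networks; agreement; rates of convergence.

## 1 Introduction

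People can usually see what their contacts do, but not what their contacts know. An action is a coarse summary of the evidence behind it, so much of that evidence may never travel. How large must a community be, and how long must it wait, before its members are likely to be right?

For example, suppose that clinics choose between two treatments. Each clinic has run one small trial. Every month, it prescribes the treatment that it considers more likely to be better, and it sees what nearby clinics prescribe. No single trial is conclusive, although the trials together are. Can we name a size and a date beyond which every clinic is probably right, whatever the network?

Mossel, Sly, and Tamuz (2014) show that the probability of learning tends to one as the network grows. They reach this conclusion by passing to limits of graphs, which yields no numbers. To our knowledge, no explicit rate has been available for general networks when signals have bounded strength. We supply one.

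**Model.** There is a binary state, and each agent receives one conditionally independent signal. In every period, she takes the action that is most likely to match the state, given her signal and her neighbors' earlier actions. The network is connected and undirected. Our only substantive assumption is that an agent's log-likelihood ratio is unlikely to fall in any very short interval.

**Explicit Bounds.** Theorem 1 gives a recursion for integers $t_0<t_1<\cdots$ that depend only on the signals. If there are at least $t_{k+1}$ agents, the probability that a given agent ever errs from period $t_{k+1}$ onward is exponentially small in $k$. Theorem 2 expresses this as a closed-form rate when densities are bounded.

The main obstacle is that a nearly indifferent agent need not pass on what she sees. We show that an agent who has stopped changing her action can disagree with a neighbor only a limited number of times. This lets us carry an estimate along any path, at the cost of shrinking the interval of time over which the estimate is read.

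**Limitations.** We resolve whether an explicit rate can be given. We do not find the true rate. Our bounds grow faster than any primitive recursive function, and we prove no lower bound that comes close to them.

### 1.1 Related Literature

**Learning from Repeated Actions.** The model is a special case of Gale and Kariv (2003), who study agreement; see also Rosenberg, Solan, and Vieille (2009) and the survey by Mossel and Tamuz (2017). The imitation principle, that an agent does at least as well as a neighbor she could copy, comes from this literature.

The closest work is Mossel, Sly, and Tamuz (2014). With identically distributed signals and non-atomic beliefs, they prove that there is a sequence $q(n)\to1$ such that every connected undirected network of $n$ agents learns with probability at least $q(n)$. We borrow four ideas from their proof:

- A posterior separates into a private part and a social part.
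- Non-atomic beliefs prevent an agent from being both settled and indifferent.
- Agreement should be stated for an estimate with three values.
- A widely shared estimate is nearly independent of most neighborhoods.

Our contribution is a finite-time version of agreement (Lemmas 2 and 4) and a finite induction that replaces graph limits (Lemma 5). Mossel, Sly, and Tamuz (2015) extend the qualitative result to forward-looking agents.

**Rates in Other Models.** Stronger conclusions are known under other assumptions. Mossel, Mueller-Frank, Sly, and Tamuz (2020) derive learning from agreement when signals are unbounded. Mossel, Olsman, and Tamuz (2016) let agents announce Gaussian estimates, and Kanoria and Tamuz (2013) study trees. Harel, Mossel, Strack, and Tamuz (2021) and Huang, Strack, and Tamuz (2024) give agents a fresh signal in every period. None of these results gives a rate for binary actions and one bounded signal on an arbitrary network.

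**Finite Convergence.** Aaronson (2005) bounds the time to approximate agreement by charging each disagreement to a bounded potential. Lemma 1 uses the same accounting. We also replace convergence by stability on a long interval, as in work on metastability (e.g., Tao 2008; Avigad, Gerhardy, and Towsner 2010).

## 2 Model

The agents are the vertices of a connected undirected graph. The graph may be finite or countably infinite, and each agent has finitely many neighbors. The state $\theta$ is uniform on $\{-1,1\}$.

### 2.1 Signals and Actions

Agent $i$ observes a *signal* $s_i$. Signals are independent conditional on $\theta$. The two conditional distributions $\mu_i^{+}$ and $\mu_i^{-}$ of $s_i$ are mutually absolutely continuous. Her *private log-likelihood ratio* is
$$\xi_i=\log\frac{d\mu_i^+}{d\mu_i^-}(s_i).$$
In the running example, $\xi_i$ measures how strongly a clinic's trial favors the first treatment. It may be bounded.

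In period $\tau=1,2,\ldots$, her information $\mathcal F_i(\tau)$ consists of $s_i$ and her neighbors' actions before $\tau$. She takes an action $a_i(\tau)\in\{-1,1\}$ that maximizes the conditional probability of matching $\theta$. She may break ties by any measurable function of her information. The network, the signal distributions, and the tie-breaking rules are common knowledge.

### 2.2 Assumptions

We maintain one assumption, which says that private beliefs are spread out.

**Assumption 1.** There is a nondecreasing function $\kappa:\mathbb N\to\mathbb N$ with $\kappa(r)\ge r$ such that, for every agent $i$, integer $r\geq1$, and closed interval $J$ of length at most $1/\kappa(r)$,
$$\Pr[\xi_i\in J\mid\theta]\le 1/r .$$

With identically distributed signals, Assumption 1 holds exactly when $\xi_i$ has no atoms, because a continuous distribution function is uniformly continuous. If every $\xi_i$ has conditional densities bounded by $K$, we can take $\kappa(r)=\lceil K\rceil r$. Some such assumption is needed: Mossel, Sly, and Tamuz (2014) give an example with atoms in which learning fails.

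We also fix a number $\rho\in(0,1]$ such that
$$\mathbb E[\theta\, a_i(1)]=\mathbb E\,|\tanh(\xi_i/2)|\ge\rho\quad\text{for all } i .$$
Assumption 1 with $r=2$ shows that $\rho=\frac12\tanh\frac{1}{4\kappa(2)}$ always works.

### 2.3 Time Scales

Write $F^{\circ b}$ for the $b$-fold iterate of a function $F$.

**Definition 1.** For integers $t\ge1$, let $m(t)=3t\,\kappa(t2^t)$ and $B(t)=t\,m(t)$. Define
$$F_0(t)=t+1,\qquad F_{\ell+1}(t)=F_\ell^{\circ B(t)}(t)+1 .$$
The *milestones* are $t_0=\lceil 250/\rho^2\rceil$ and
$$t_{k+1}=F_x(x),\quad\text{where } x=12\,t_k^4 .$$

The milestones depend on $\kappa$ and $\rho$, but not on the network.

## 3 Speed of Learning

We can now state the main result.

**Theorem 1.** *Fix an integer $k\ge0$, and suppose that there are at least $t_{k+1}$ agents. Then:*

1. *For every agent $i$,*
$$\Pr[a_i(\tau)\ne\theta\text{ for some }\tau\ge t_{k+1}]\le 2e^{-k\rho^2/4}.$$
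2. *With probability at least $1-2e^{-k\rho^2/4}$, the actions of all agents converge to $\theta$.*

Part 2 makes the sequence $q(n)$ of Mossel, Sly, and Tamuz explicit. Part 1 adds a deadline. On an infinite network, letting $k\to\infty$ shows that all agents learn almost surely.

To put the bound in closed form, let $A_0(x)=x+1$ and $A_{j+1}(x)=A_j^{\circ x}(x)$. Let $\operatorname{Ack}(x)=A_x(x)$ be the Ackermann function. For $y\ge2$, define
$$\alpha^*(y)=\max\{j\geq 0:\operatorname{Ack}^{\circ j}(2)\le y\}.$$

**Theorem 2.** *Suppose that every $\xi_i$ has conditional densities bounded by $K$. There is a constant $C$, depending only on $K$ and $\rho$, such that the following hold on every network with a finite number $n\ge2$ of agents.*

1. *For all $\tau\ge2$, the probability that a given agent errs in some period from $\tau$ onward is at most $C\exp(-\rho^2\alpha^*(\min\{n,\tau\})/8)$.*
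2. *The probability that some agent's action fails to converge to $\theta$ is at most $C\exp(-\rho^2\alpha^*(n)/8)$.*

**Remark 1.** The proof of part 1 of Theorem 1 uses $\rho$, and uses the inequality in Assumption 1 only for $r\le t_k2^{t_k}$. That part therefore also holds for discrete signals that are spread out up to this resolution, under any tie-breaking rule.

The rest of this section explains the difficulties and gives intuition. The proofs are in the Appendix.

### 3.1 Challenges

The imitation principle says that neighbors can only keep disagreeing if they are nearly indifferent. Turning this into a rate raises three problems.

1. *Near-indifference can block information.* Suppose that the clinics in one region favor the first treatment, and those in the next region favor the second. If the clinics on the border are almost indifferent, they have almost no reason to switch. Neither region then needs to learn from the other.

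2. *A smooth signal does not rule out near-indifference.* An agent's actions reveal something about her signal, and her neighbors react to them. Her social evidence could therefore come to offset her own signal almost exactly.

3. *Agreement does not pass along paths for free.* An agent who keeps switching agrees some of the time with a neighbor who always plays $1$, and some of the time with a neighbor who always plays $-1$. Those two neighbors never agree with each other.

### 3.2 Intuition for Theorem 1

**Settled Agents.** Consider an agent whose action is constant from period $t$ onward. Fix everyone else's signals. She has only $2^t$ possible histories, and each determines all the social evidence that she will receive. For each history, she can be nearly indifferent only if $\xi_i$ lies in one short interval. So she is unlikely to be nearly indifferent. By the imitation principle, her neighbors are then unlikely to contradict her more than $m(t)$ times.

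**Verdicts.** We summarize an agent's behavior during an interval of time by her *verdict*. This is her action if it is constant on the interval, and zero otherwise. A verdict is at least as correlated with the state as the action at the start of the interval.

Now cut the interval into many more than $m(t)$ pieces. If an agent has a nonzero verdict, her neighbor probably has the same verdict on a random piece. Cutting that piece again passes the verdict to the next agent. Each step along a path uses one level of the recursion in Definition 1, which is why the bounds are so large.

**Accumulating Evidence.** Suppose that every region contains an agent with a good statistic at time $t_k$. Statistics from distant regions are conditionally independent, since information travels one edge per period. Wait until many of these agents share a verdict. A single verdict cannot be strongly correlated with many independent statistics, so it is nearly fresh evidence for at least one of these agents. She adds it to her statistic, and her error bound falls by a constant factor.

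## 4 Conclusion

On undirected networks, Bayesian agents learn the state within a horizon that can be written down from the signal distributions alone. The argument needs no limits of graphs, no bound on degrees, and no symmetry across agents.

Three questions remain. The first is whether the milestones can be made primitive recursive. The growth in our proof comes from agents who switch rarely and stay almost indifferent, and we do not know whether any network sustains such behavior. The second is whether simple networks, like the line, learn at a polynomial rate. The third is whether similar bounds hold for forward-looking agents.

## A Proofs

### A.1 Notation

Let $X_i(\tau)=\mathbb E[\theta\mid\mathcal F_i(\tau)]$. Agent $i$'s *confidence* is $c_i(\tau)=|X_i(\tau)|$ and her *error* is $\varepsilon_i(\tau)=\Pr[a_i(\tau)\ne\theta]$. Optimality gives
$$a_i(\tau)X_i(\tau)=c_i(\tau),\qquad \mathbb E[\theta a_i(\tau)]=\mathbb E[c_i(\tau)]=1-2\varepsilon_i(\tau).$$
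By induction on $\tau$, the information $\mathcal F_i(\tau)$ is determined by the signals within distance $\tau-1$ of $i$.

For a set $W$ of consecutive periods, the *verdict* $Y_i(W)$ is the value of $a_i$ on $W$ if $a_i$ is constant there, and is $0$ otherwise. Let $q=e^{-\rho^2/4}$.

Since $F_\ell(t)>t$ and $B(t)\ge2^t$, we have $F_\ell(t)>2^t$ for $\ell\ge1$. Therefore,
$$t_{k+1}>2^{12t_k^4}\qquad\text{and}\qquad t_k\ge 25\rho^{-2}\,10^{k+1}. \tag{1}$$

### A.2 Proof of Theorem 1

The proof rests on five lemmas, which we prove in Sections A.4–A.8. The first limits how much confidence an agent can have while she contradicts a neighbor.

**Lemma 1.** *Let $i$ and $j$ be neighbors. Then $\varepsilon_j(\tau+1)\le\min\{\varepsilon_i(\tau),\varepsilon_j(\tau)\}$ for all $\tau$, and*
$$\mathbb E\sum_{\tau\ge1}c_j(\tau+1)\,\mathbf 1\{a_j(\tau+1)\ne a_i(\tau)\}\le1 .$$

The second says that a settled agent is rarely contradicted.

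**Lemma 2.** *Let $i$ and $j$ be neighbors, and let $t\le T<\infty$. With probability at most $2/t$, the action $a_j$ is constant on $[t,T]$ and $a_i(\tau)\ne a_j(t)$ for at least $m(t)$ periods $\tau\in[t,T-1]$.*

The next two say that verdicts are informative and can be shared.

**Lemma 3.** *If $W$ is a finite or infinite set of consecutive periods starting at $t$, then $\mathbb E[\theta Y_i(W)]\ge1-2\varepsilon_i(t)\ge\rho$.*

**Lemma 4.** *Fix positive integers $L$ and $N$, and let $x=2LN$. Let $v_1,\ldots,v_M$ be agents within distance $L$ of agent $u$. There are deterministic sets $W,W'$ of consecutive periods before $F_x(x)$ such that*
$$\frac1M\sum_{j=1}^M\Pr[Y_{v_j}(W')\ne Y_u(W)]\le\frac4N .$$

The last lemma is the induction.

**Lemma 5.** *Suppose that the diameter is at least $2t_k$. For every agent $u$, there are an agent $v$ within distance $t_k$ of $u$ and an $\mathcal F_v(t_k)$-measurable statistic $Z$ such that $|Z|\le2k$ and $\mathbb E[e^{-\rho\theta Z}]\le q^k$.*

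We also use a standard bound.

**Claim 1.** *If $Y\in[-1,1]$ and $\mathbb E[\theta Y]\ge\rho$, then $\mathbb E[e^{-\rho\theta(Y-\mathbb EY)}\mid\theta]\le q^2$.*

*Proof.* In either state, $\theta(Y-\mathbb EY)$ has conditional mean $\mathbb E[\theta Y]$ and lies in an interval of length 2. Hoeffding's (1963) lemma bounds the expectation by $\exp(-\rho^2+\rho^2/2)=q^2$. ∎

An agent who knows a statistic $Z$ could play its sign. Her error is therefore at most $\Pr[\theta Z\le0]\le\mathbb E[e^{-\rho\theta Z}]$. Fix an agent $u$, and consider two cases.

*Case 1: The diameter is at least $2t_k$.* Lemma 5 gives an agent $v$ within distance $t_k$ of $u$ with $\varepsilon_v(t_k)\le q^k$. Applying Lemma 1 along a shortest path gives $\varepsilon_u(2t_k)\le q^k$.

*Case 2: The diameter is less than $2t_k$.* If every degree were at most $k+1$, the number of agents would be at most $(k+2)^{2t_k}$. This is less than $t_{k+1}$ by (1). So some agent $v$ has at least $k$ neighbors. In period 2, she knows $Z=\sum_i(a_i(1)-\mathbb E a_i(1))$, where the sum runs over $k$ of them. The terms are conditionally independent, so Claim 1 gives $\varepsilon_v(2)\le q^{2k}$. Lemma 1 then gives $\varepsilon_u(2t_k+1)\le q^k$.

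In both cases, $\varepsilon_u(t_{k+1})\le q^k$. Let $Y=Y_u([t_{k+1},\infty))$. Since $\mathbf 1\{Y\ne\theta\}\le1-\theta Y$, Lemma 3 implies $\Pr[Y\ne\theta]\le2q^k$. This proves part 1.

For part 2, fix neighbors $i$ and $j$. Let $E_t$ be the event that $a_j$ is constant on $[t,\infty)$ and $a_i$ differs from that constant infinitely often. Letting $T\to\infty$ in Lemma 2 gives $\Pr[E_t]\le2/t$. The events $E_t$ increase with $t$, so each has probability zero. The network is connected and has countably many edges. Thus, almost surely, if one agent's action converges then all actions converge to the same limit. Part 2 now follows from part 1. ∎

### A.3 Proof of Theorem 2

Take $\kappa(r)=\lceil K\rceil r$, so that $B(t)=3\lceil K\rceil t^32^t$. Choose $t_*\ge2$ such that $B(t)\le A_3(t)$ for all $t\ge t_*$. We use the standard facts that, for $x\geq1$, $A_j(x)$ is strictly increasing in $x$ and nondecreasing in $j$.

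We claim that $F_\ell(t)\le A_{2\ell+3}(t)$ for all $t\ge t_*$. This holds for $\ell=0$. Suppose that it holds for $\ell$, and write $j=2\ell+3$. Since $B(t)>t$,
$$F_{\ell+1}(t)\le A_j^{\circ B(t)}(t)+1\le A_{j+1}(B(t))\le A_{j+1}(A_{j+1}(t))\le A_{j+2}(t).$$

It follows that, for all $k$ above a threshold that depends only on $K$,
$$t_{k+1}\le\operatorname{Ack}(24t_k^4+3)\le\operatorname{Ack}(\operatorname{Ack}(t_k)).$$
So there is an integer $C_0=C_0(K,\rho)$ such that $t_k\le\operatorname{Ack}^{\circ(2k+C_0)}(2)$ for all $k$.

Let $y=\min\{n,\tau\}$ for part 1 and $y=n$ for part 2. Set $k=\lfloor(\alpha^*(y)-C_0)/2\rfloor-1$. If $k\ge0$, then $t_{k+1}\le y$, and Theorem 1 bounds the relevant probability by
$$2\exp\left(-\rho^2(\alpha^*(y)-C_0-4)/8\right).$$
If $k<0$, this expression exceeds one. ∎

### A.4 Proof of Lemma 1

Agent $j$ knows both $a_i(\tau)$ and $a_j(\tau)$ in period $\tau+1$, and could repeat either one. This proves the first statement. For the second, observe that
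$$\begin{aligned}\varepsilon_i(\tau)-\varepsilon_j(\tau+1)&=\tfrac12\,\mathbb E\big[X_j(\tau+1)\,(a_j(\tau+1)-a_i(\tau))\big]\\&=\mathbb E\big[c_j(\tau+1)\,\mathbf 1\{a_j(\tau+1)\ne a_i(\tau)\}\big].\end{aligned}$$
The network is undirected, so $\varepsilon_j(\tau)-\varepsilon_i(\tau+1)\ge0$ as well. Add this term and sum over $\tau$. The sum telescopes and is at most $\varepsilon_i(1)+\varepsilon_j(1)\le1$. ∎

### A.5 Proof of Lemma 2

The proof uses two claims. Write $s_{-j}$ for the signals of agents other than $j$.

**Claim 2.** *For each $h\in\{-1,1\}^{\tau-1}$, there is a function $z(h,s_{-j})$ with the following property. Almost surely, on the event that $j$'s first $\tau-1$ actions are $h$,*
$$X_j(\tau)=\tanh\frac{\xi_j+z(h,s_{-j})}{2}.$$

*Proof.* Regard each agent's decision rule as a function of her signal and observations, extended arbitrarily to observations that have probability zero. Consider the process in which $j$ is forced to play $h$ and everyone else follows their rule. Let $O(h,s_{-j})$ be the array of actions that $j$'s neighbors take before period $\tau$ in this process. Define
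$$\pi_\pm(h,o)=\Pr[O(h,s_{-j})=o\mid\theta=\pm1].$$
Let $H(s_j,o)$ be the first $\tau-1$ actions that $j$'s rule prescribes when she has signal $s_j$ and observes the array $o$.

In the actual process, $j$ observes $o$ if and only if $O(H(s_j,o),s_{-j})=o$. Indeed, if she observes $o$, then she plays $H(s_j,o)$, and the forced process coincides with the actual one. Conversely, if the equality holds, then every agent follows her rule in the forced process, so it is the actual process.

By conditional independence, the joint law of $j$'s signal and observation in state $\pm1$ is therefore
$$\mu_j^\pm(ds_j)\,\pi_\pm(H(s_j,o),o).$$
By Bayes' rule, her posterior log-odds are $\xi_j+z(h,s_{-j})$, where
$$z(h,s_{-j})=\log\frac{\pi_+(h,O(h,s_{-j}))}{\pi_-(h,O(h,s_{-j}))}.$$
This is almost surely finite. The reason is that $O(h,\cdot)$ depends on finitely many signals, whose laws in the two states are mutually absolutely continuous. ∎

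**Claim 3.** *Let $\gamma=1/(3\kappa(t2^t))$. With probability at most $1/t$, the action $a_j$ is constant on $[t,T]$ and $c_j(\tau)\le\gamma$ for some $\tau\in[t,T]$.*

*Proof.* Condition on $\theta$ and $s_{-j}$. Fix a candidate for $j$'s first $t$ actions, and extend it to period $T$ by repeating its last entry. For $\tau\in[t,T]$, let $z_\tau$ be the value of $z$ at the first $\tau-1$ entries of this sequence. These numbers do not depend on $s_j$.

Suppose that the repeated action is $1$; the other case is symmetric. If $j$ follows this sequence, Claim 2 gives $\xi_j+z_\tau\ge0$ for all $\tau\in[t,T]$. If also $c_j(\tau)\le\gamma$ for some such $\tau$, then
$$\xi_j+z_\tau\le2\operatorname{artanh}\gamma\le3\gamma,$$
since $\gamma\le1/3$. Writing $z_*=\min_{t\le\tau\le T}z_\tau$, we obtain $\xi_j\in[-z_*,-z_*+3\gamma]$.

By Assumption 1, this has conditional probability at most $1/(t2^t)$. A union bound over the $2^t$ candidates proves the claim. ∎

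Now consider the event in Lemma 2, outside of the event in Claim 3. There are at least $m(t)$ periods $\tau$ with $a_j(\tau+1)\ne a_i(\tau)$ and $c_j(\tau+1)>\gamma$. The sum in Lemma 1 is then at least $m(t)\gamma=t$. By Markov's inequality, this has probability at most $1/t$. Adding the probability from Claim 3 gives $2/t$. ∎

### A.6 Proof of Lemma 3

Let $\sigma$ be the first period in $W$ with $a_i(\sigma)\ne a_i(t)$, and let $\sigma=\infty$ if there is none. Then
$$a_i(t)-Y_i(W)=a_i(t)\mathbf 1\{\sigma<\infty\}.$$
For each $\tau\in W$, the variable $a_i(t)\mathbf 1\{\sigma=\tau\}$ is $\mathcal F_i(\tau)$-measurable. Hence,
$$\mathbb E[\theta a_i(t)\mathbf 1\{\sigma=\tau\}]=\mathbb E[X_i(\tau)a_i(t)\mathbf 1\{\sigma=\tau\}]=-\mathbb E[c_i(\tau)\mathbf 1\{\sigma=\tau\}]\le0 .$$
Summing over $\tau$ gives $\mathbb E[\theta Y_i(W)]\ge\mathbb E[\theta a_i(t)]=1-2\varepsilon_i(t)$. By Lemma 1, this is at least $1-2\varepsilon_i(1)\ge\rho$. ∎

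### A.7 Proof of Lemma 4

Call $\{t,\ldots,F_\ell(t)-1\}$ the *window of level $\ell$* starting at $t$. By Definition 1, the window of level $\ell+1$ starting at $t$ consists of $B(t)$ consecutive windows of level $\ell$, followed by one more period. Call these $B(t)$ windows its *children*.

**Claim 4.** *Let $W$ be a window of positive level starting at $t$. Let $W'$ be a uniformly random child of $W$, independent of the state and signals. If $i$ and $j$ are equal or neighbors, then*
$$\Pr[Y_j(W)\ne0,\ Y_i(W')\ne Y_j(W)]\le3/t .$$

*Proof.* If $i=j$, the event is empty. Otherwise, apply Lemma 2 with $[t,T]=W$. Outside of an event of probability at most $2/t$, a nonzero verdict $Y_j(W)$ is contradicted by $i$ in fewer than $m(t)$ periods of $[t,T-1]$. The children are disjoint subsets of $[t,T-1]$. So $W'$ contains one of these periods with probability at most $m(t)/B(t)=1/t$. If it contains none, then $Y_i(W')=Y_j(W)$. ∎

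Let $W^0$ be the window of level $x$ starting at $x$. For $d=0,\ldots,x-1$, let $W^{d+1}$ be a uniformly random child of $W^d$, chosen independently of the state and signals. All of these windows start at $x$ or later. Write $Y_i^d=Y_i(W^d)$.

Suppose that agents $i$ and $j$ are within distance $L$ of each other. Join them by a walk of exactly $L$ steps, where a step may stay in place. Applying Claim 4 at each step shows that, whenever $d+L\le x$,
$$\Pr[Y_j^d\ne0,\ Y_i^{d+L}\ne Y_j^d]\le3L/x . \tag{2}$$

The events $\{Y_u^d\ne0\}$ increase with $d$, because the windows are nested. Since $x=2LN$, the pigeonhole principle gives some $d\in\{0,2L,\ldots,x-2L\}$ with
$$\Pr[Y_u^d=0,\ Y_u^{d+2L}\ne0]\le1/N . \tag{3}$$

Let $v$ be within distance $L$ of $u$. If $Y_v^{d+L}\ne Y_u^d$, then at least one of the following occurs.

1. $Y_u^d\ne0$ and $Y_v^{d+L}\ne Y_u^d$.
2. $Y_v^{d+L}\ne0$ and $Y_u^{d+2L}\ne Y_v^{d+L}$.
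3. $Y_u^d=0$ and $Y_u^{d+2L}\ne0$.

By (2) and (3), the total probability is at most $6L/x+1/N=4/N$. Average this bound over $v=v_1,\ldots,v_M$. Some realization $(W,W')$ of the pair $(W^d,W^{d+L})$ does at least as well as the average. ∎

### A.8 Proof of Lemma 5

We use induction on $k$. For $k=0$, take $v=u$ and $Z=0$. Now assume the result for $k$, and suppose that the diameter is at least $2t_{k+1}$. Set
$$t=t_k,\qquad N=t,\qquad M=t^2,\qquad L=6t^3 .$$
Then $2LN=12t^4$, so the periods in Lemma 4 all precede $t_{k+1}$. There are three steps.

First, we find independent statistics. Some agent is at distance at least $t_{k+1}\ge5tM$ from $u$. On a shortest path to that agent, let $u_j$ be the agent at distance $5tj$ from $u$, for $j=1,\ldots,M$. The induction hypothesis gives an agent $v_j$ within distance $t$ of $u_j$, and an $\mathcal F_{v_j}(t)$-measurable statistic $Z_j$. Each $v_j$ is within distance $L\le t_{k+1}$ of $u$.

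The statistic $Z_j$ depends only on signals within distance $2t$ of $u_j$. These sets of signals are disjoint. So the variables $U_j=e^{-\rho\theta Z_j}$ are independent conditional on $\theta$. They lie in $[0,e^{2k}]$ and satisfy $\mathbb EU_j\le q^k$. Their average $\bar U$ therefore satisfies
$$\mathbb E\bar U\le q^k\qquad\text{and}\qquad\mathbb E\big|\bar U-\mathbb E[\bar U\mid\theta]\big|\le e^{2k}/\sqrt M=e^{2k}/t . \tag{4}$$

Second, we add a shared verdict. Take $W$ and $W'$ from Lemma 4. Let $Y=Y_u(W)$ and $Y_j=Y_{v_j}(W')$, and define
$$Z_j'=Z_j+Y_j-\mathbb EY .$$
This statistic is $\mathcal F_{v_j}(t_{k+1})$-measurable, and $|Z_j'|\le2k+2$.

Let $V=e^{-\rho\theta(Y-\mathbb EY)}$. Then $0\le V\le e^2$. Lemma 3 and Claim 1 give $\mathbb E[V\mid\theta]\le q^2$. Moreover, $e^{-\rho\theta Z_j'}$ equals $U_jV$ when $Y_j=Y$, and it never exceeds $e^{2k+2}$.

Third, we average over $j$. By Lemma 4 and (4),
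$$\begin{aligned}
\frac1M\sum_{j=1}^M\mathbb E\big[e^{-\rho\theta Z_j'}\big]
&\le\mathbb E[\bar UV]+\frac{4e^{2k+2}}{t}\\
&\le\mathbb E\big[\mathbb E[\bar U\mid\theta]\,\mathbb E[V\mid\theta]\big]+\frac{5e^{2k+2}}{t}\\
&\le q^{k+2}+\frac{5e^{2k+2}}{t}.
\end{aligned}$$
Since $\rho\le1$, we have $q\ge e^{-1/4}$ and $1-q\ge\rho^2/5$. Using (1) and $e^{9/4}<10$,
$$\frac{5e^{2k+2}}{t}\le\frac{\rho^2}{5}\Big(\frac{e^2}{10}\Big)^{k+1}\le(1-q)\,q^{k+1}.$$
The average is therefore at most $q^{k+1}$. Hence some pair $(v_j,Z_j')$ has the required properties. ∎

## References

Aaronson, S. (2005). The complexity of agreement. *Proceedings of the 37th ACM Symposium on Theory of Computing*.

Avigad, J., P. Gerhardy, and H. Towsner (2010). Local stability of ergodic averages. *Transactions of the American Mathematical Society* 362.

Gale, D., and S. Kariv (2003). Bayesian learning in social networks. *Games and Economic Behavior* 45.

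Harel, M., E. Mossel, P. Strack, and O. Tamuz (2021). Rational groupthink. *Quarterly Journal of Economics* 136.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58.

Huang, W., P. Strack, and O. Tamuz (2024). Learning in repeated interactions on networks. *Econometrica* 92.

Kanoria, Y., and O. Tamuz (2013). Tractable Bayesian social learning on trees. *IEEE Journal on Selected Areas in Communications* 31.

Mossel, E., M. Mueller-Frank, A. Sly, and O. Tamuz (2020). Social learning equilibria. *Econometrica* 88.

Mossel, E., N. Olsman, and O. Tamuz (2016). Efficient Bayesian learning in social networks with Gaussian estimators. arXiv:1002.0747.

Mossel, E., A. Sly, and O. Tamuz (2014). Asymptotic learning on Bayesian social networks. *Probability Theory and Related Fields* 158. arXiv:1207.5893.

Mossel, E., A. Sly, and O. Tamuz (2015). Strategic learning and the topology of social networks. *Econometrica* 83.

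Mossel, E., and O. Tamuz (2017). Opinion exchange dynamics. *Probability Surveys* 14.

Rosenberg, D., E. Solan, and N. Vieille (2009). Informational externalities and emergence of consensus. *Games and Economic Behavior* 66.

Tao, T. (2008). Norm convergence of multiple ergodic averages for commuting transformations. *Ergodic Theory and Dynamical Systems* 28.
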